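# Sharp thresholds for asymptotic independence in the limited fork–join queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the limited fork–join queue, each job sends one task to each of $k$ servers chosen at random from $n$. Wang, Harchol-Balter, Jiang, Scheller-Wolf and Srikant proved that a job's $k$ queues can be treated as independent when $k=o(n^{1/4})$, and raised the question of whether this order can be increased. We find the sharp orders. The workloads are asymptotically independent in total variation for $k=o(n^{1/3})$, and this is optimal if the service law has an atom. For regular densities the threshold is $n^{1/2}$. The independence formula for the job delay holds for $k=o(n/\log n)$, for every service law. This is optimal for light tails, where we find the limit law at and beyond the threshold. For subexponential tails the formula holds for all $k\le n$.

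## 1. The problem and previous results

There are $n$ unit-speed FIFO servers. Let $2\le k\le n$ and $p=k/n$. Jobs arrive in a Poisson process of rate $\Lambda=\lambda/p$. Each job sends one task to each of $k$ distinct, uniformly chosen servers. Task sizes are independent copies of $S>0$, with distribution function $G$ and tail $\bar G$. We fix $\lambda$ and $G$ with $\rho=\lambda ES<1$.

Each server is an M/G/1 queue with arrival rate $\lambda$. Let $W_1,\dots,W_n$ be the stationary workloads, with common law $\mu$. Let $T_i=W_i+S_{i0}$, where the $S_{i0}$ are fresh task sizes, and let $F$ be the distribution function of $T_i$. The stationary **job delay** is $T=\max_{i\le k}T_i$. Define

$$
d_{n,k}=d_{TV}\big(\mathrm{Law}(W_1,\dots,W_k),\mu^{\otimes k}\big),\qquad
\Delta_{n,k}=\sup_x\big|P(T\le x)-F(x)^k\big|.
$$

The best previous results known to us are these.

* Wang et al. [2] assume $ES^2<\infty$ and prove $d_{n,k}\to0$, hence $\Delta_{n,k}\to0$, for $k=o(n^{1/4})$. In the same range they obtain the first-order mean delay for exponential service. They also prove $P(T\le x)\ge F(x)^k$ for all $n,k$. Their introduction raises the question of whether $o(n^{1/4})$ can be increased. To our recollection, their journal version also shows that independence fails for exponential service when $k=\Theta(n)$.
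* Mohanty et al. [3] extend asymptotic independence to two server speeds, again for $k=o(n^{1/4})$.
* For $k=n$ and light tails, Schol, Vlasiou and Zwart [4] prove a Gaussian limit for the largest waiting time, extending the Brownian result of [5].

Our starting point is the method of Schol, Vlasiou and Zwart [1], who study a nearly deterministic system with $k=n$. They separate the common arrival process from the independent service processes, apply extreme-value theory to the latter, and control suprema by splitting the negative drift between the two. In our model the queues have different arrival processes. We restore the separation by taking the epochs of *all* jobs as the common process, and regarding a job that avoids a server as a task of size zero.

## 2. New results

All limits are as $n\to\infty$ with $k=k(n)$.

**Theorem 1 (all service laws).** For all $2\le k\le n$,
$$
\Delta_{n,k}\le \frac{8}{\rho^2}\,\frac{k\log_2k}{n}.
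$$

For light tails, put $M(s)=Ee^{sS}$ and
$$
\psi_p(s)=\frac\lambda p\log\big(1+p(M(s)-1)\big)-s,\qquad \psi_0(s)=\lambda(M(s)-1)-s.
$$
These functions are convex, vanish at $0$, and have slope $\rho-1<0$ there. Say that $(C_p)$ holds if $\psi_p$ has a positive root $\gamma_p$ with $M$ finite in a neighbourhood of it. Then $v_p=\psi_p'(\gamma_p)>0$. The condition is open in $p$, and $\gamma_p,v_p$ are continuous in $p$.

Condition $(C_0)$ is the usual Cramér condition, and we write $\gamma=\gamma_0$. For phase-type and gamma laws, $(C_p)$ holds for all $p\in[0,1]$.

**Theorem 2 (limit laws).** Suppose $k\to\infty$, $p\to p_0\in[0,1]$, and $(C_{p_0})$ holds. Set
$$
\sigma_n^2=\frac{\gamma_p}{\lambda v_p}\,\frac{k\log k}{n}.
$$
Let $\mathcal G$ be standard Gumbel and let $\mathcal N$ be an independent standard normal.

1. If $\sigma_n\to\sigma<\infty$, so that $p_0=0$, then with $C_*=(1-\rho)M(\gamma)/v_0$,
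$$\gamma T-\log(C_*k)\Rightarrow \mathcal G+\sigma\mathcal N-\sigma^2/2 .$$
2. If $\sigma_n\to\infty$, then $(\gamma_pT-\log k)/\sigma_n\Rightarrow\mathcal N$.

The endpoint $k=n$ of part 2 corresponds to the Poisson case of [4], and we do not claim it as new. For exponential service of mean one, with $k\to\infty$ and $k\log k/n\to c$, part 1 reads
$$(1-\rho)T-\log k\Rightarrow\mathcal G+\sqrt c\,\mathcal N-c/2 .$$

**Corollary (sharpness).** Assume $(C_0)$.

1. $\Delta_{n,k}\to0$ if and only if $k=o(n/\log n)$. If $k\log k/n\to\infty$, then $\Delta_{n,k}\to1$.
2. If $k\to\infty$, then the independence prediction $ET\sim\gamma^{-1}\log k$ holds if and only if $k=o(n)$.

Let $S_e$ have the equilibrium density $\bar G/ES$.

**Theorem 3 (heavy tails).** If $S_e$ is subexponential, then $\max_{2\le k\le n}\Delta_{n,k}\to0$.

Call a density *regular* if it is dominated by a bounded, nonincreasing, integrable function on $[0,\infty)$. Phase-type, uniform, lognormal and Pareto densities are regular.

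**Theorem 4 (workloads).** Assume $ES^2<\infty$. There are constants $c,C>0$, depending only on $\lambda$ and $G$, such that for all $2\le k\le n$:

* (a) $d_{n,k}\le Ck^3/n$;
* (b) if $G$ has an atom, then $d_{n,k}\ge c\min(1,k^3/n)$;
* (c) $d_{n,k}\ge c\min(1,k^2/n)^2$;
* (d) if $G$ has a regular density, then $d_{n,k}\le C(k^2/n)^{1/3}$.

Thus the optimal exponent under the hypotheses of [2] is $1/3$. For regular densities, $d_{n,k}\to0$ if and only if $k=o(n^{1/2})$.

For the remaining atomless laws, Theorem 4 places the threshold between $n^{1/3}$ and $n^{1/2}$ without locating it. For laws covered by neither $(C_0)$ nor Theorem 3, we do not determine whether the range in Theorem 1 is optimal.

## 3. Conditioning on the job epochs

Look backwards from time $0$. Jobs arrived at times $-t_1>-t_2>\cdots$, and $N(t)=\#\{j:t_j\le t\}$ is a Poisson process of rate $\Lambda$. Job $j$ uses the server set $A_j$. With independent task sizes $S_{ij}$, put
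$$
X_{ij}=S_{ij}1\{i\in A_j\},\qquad Z_i(t)=\sum_{j=1}^{N(t)}X_{ij}-t .
$$
Then $W_i=\sup_{t\ge0}Z_i(t)$. Write $W=W_1$, $\bar F=1-F$, and $H(y)=P(W>y)$, so that $H(y)=1$ for $y<0$. The Pollaczek–Khinchine formula [6] says
$$
H(y)=\rho P(W+S_e>y),\qquad y\ge0, \tag{1}
$$
with $S_e$ independent of $W$. Hence $H>0$, and $\mu$ consists of an atom $1-\rho$ at zero and the density
$$
f(w)=\lambda\big(\bar F(w)-H(w)\big)=\lambda(1-\rho)\bar G(w)+\lambda\int_0^w\bar G(u)f(w-u)\,du. \tag{2}
$$

We use the following standard facts about a Poisson process with intensity $\nu$ [7, Chapters 18–20]. Here $\nabla_z\Phi$ is the change in a functional $\Phi$ when a point $z$ is added.

* **Harris inequality.** Bounded decreasing functionals are nonnegatively correlated.
* **Poincaré inequality.** $\operatorname{Var}\Phi\le\int E(\nabla_z\Phi)^2\,\nu(dz)$.
* **Perturbation formula.** For bounded $\Phi$ and finite intensities $\nu_s=(1-s)\nu_0+s\nu_1$, we have $\frac{d}{ds}E_s\Phi=\int E_s[\nabla_z\Phi]\,(\nu_1-\nu_0)(dz)$.
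* **Thinning inequality.** If $N'$ keeps each point of $N$ independently with probability $r$, then for square-integrable $\Phi$,
$$\operatorname{Var}E[\Phi(N')\mid N]\le r\operatorname{Var}\Phi(N'). \tag{3}$$

For (3), take a second thinning $N''$, conditionally independent given $N$. The left side equals $\operatorname{Cov}(\Phi(N'),\Phi(N''))$. Given $N'$, the process $N''$ is an $r$-thinning of $N'$ plus an independent Poisson process restoring the intensity. By Mehler's formula, this operation multiplies the $m$-th chaos component by $r^m$, which gives (3).

The central quantity is the random tail probability
$$q(x)=P(T_1>x\mid N),\qquad Eq(x)=\bar F(x).$$

**Lemma 1.** We have $P(T\le x)\ge F(x)^k$. Moreover, with $q=q(x)$,
$$
(1-q)^k-\tfrac12pkq\le P(T\le x\mid N)\le(1-q)^k. \tag{4}
$$

*Proof.* The first statement, due to [2], follows by applying the Harris inequality to $E\prod_{i\le k}G(x-W_i)$.

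Now condition on $N$. A family is *negatively associated* if increasing functions of disjoint subfamilies have nonpositive covariance. The indicators of a uniform $k$-subset have this property. It is preserved by independent unions and by taking increasing functions of disjoint subfamilies [8]. Truncating the suprema and passing to the limit, we see that the variables $\xi_i=1\{T_i>x\}$, $i\le n$, are negatively associated.

They are also exchangeable, so $\operatorname{Var}\sum_{i\le n}\xi_i\ge0$ gives $\operatorname{Cov}(\xi_1,\xi_2)\ge-q/(n-1)$. Put $\eta_m=\max_{i\le m}\xi_i$. Both $\eta_m$ and $\sum_{i\le m}\xi_i-\eta_m$ are increasing functions of $\xi_1,\dots,\xi_m$. Therefore
$$-\frac{mq}{n-1}\le\operatorname{Cov}(\eta_m,\xi_{m+1})\le0 .$$
Finally,
$$P(\eta_{m+1}=0)=(1-q)P(\eta_m=0)+\operatorname{Cov}(\eta_m,\xi_{m+1}).$$
Iterate this and use $(k-1)/(n-1)\le p$. ∎

## 4. Proof of Theorem 1

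We need to show that $q(x)$ is concentrated *relative to its mean*, even when that mean is of order $1/k$. Put $B=4/\rho^2$.

**Lemma 2.** For all real $y$, $\bar F(y)\le BH(y)$.

*Proof.* Let $\delta=ES/2$. The strong Markov property at the first passage of $Z_1$ above $y$ gives $H(y+\delta)\ge H(y)H(\delta)$ for $y\ge0$. For $y<0$ this inequality is trivial. Replacing $y$ by $y-S$ and averaging gives $\bar F(y+\delta)\ge\bar F(y)H(\delta)$.

Since $\bar G$ is nonincreasing, $P(S_e>z)\ge\frac12P(S>z+\delta)$ for all real $z$. So for $y\ge0$, (1) yields
$$H(y)\ge\tfrac\rho2\bar F(y+\delta)\ge\tfrac\rho2H(\delta)\bar F(y).$$
The density of $S_e$ is at most $1/ES$, so $H(\delta)\ge\rho P(S_e>\delta)\ge\rho/2$. The case $y<0$ is trivial. ∎

**Lemma 3.** For all $x$, $Eq(x)^2\le\bar F(x)^{2/(1+Bp)}$.

*Proof.* Put $a=1/(1+Bp)$ and
$$
h(y)=\frac{EH(y-S)}{H(y)},\qquad b(y)=\frac{E[H(y-S)^a]}{H(y)^a}-1 .
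$$
Lemma 2 and Jensen's inequality give $1\le1+b\le h^a\le B$. For $y<0$ we have $h=1$ and $b=0$.

On $[0,B-1]$, the second derivative of $u\mapsto(1+u)^{1/a}$ is $(Bp/a)(1+u)^{Bp-1}\ge p/a$. Since $h\ge(1+b)^{1/a}$, Taylor's theorem gives
$$
a(h-1)\ge b+pb^2/2. \tag{5}
$$

Let $Z,Z'$ be conditionally independent copies of $Z_1$ given $N$, with suprema $W,W'$. Fix $y,y'$. Let $Y(t)=y-Z(t)$, stopped when it first becomes negative, and define $Y'$ in the same way. Consider the bounded process
$$U(t)=H(Y(t))^aH(Y'(t))^a.$$
Write $h,b$ and $h',b'$ for the values of the two functions at $Y(t)$ and $Y'(t)$ respectively.

The function $H$ is positive and Lipschitz on $[0,\infty)$, and $f/H=\lambda(h-1)$ by (2). So between jumps, $U$ has logarithmic derivative $-\lambda a(h-1)-\lambda a(h'-1)$. Job epochs occur at rate $\lambda/p$, and each multiplies $U$ by a factor with mean $(1+pb)(1+pb')$. The drift of $U$ is therefore
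$$
\lambda U\big[b+b'+pbb'-a(h-1)-a(h'-1)\big]\le-\tfrac12\lambda pU(b-b')^2\le0,
$$
where we used (5).

Thus $U$ is a nonnegative supermartingale. It eventually equals $1$ on $\{W>y,W'>y'\}$, so
$$P(W>y,W'>y')\le H(y)^aH(y')^a.$$
Take $y=x-S$ and $y'=x-S'$ for independent task sizes $S,S'$. Jensen's inequality gives $Eq(x)^2\le(E[H(x-S)^a])^2\le\bar F(x)^{2a}$. ∎

*Proof of Theorem 1.* Put $\varepsilon=2Bp$. We must show $\Delta_{n,k}\le\varepsilon\log_2k$, so we may assume $\varepsilon\log_2k\le1$. In particular $\varepsilon\le1$.

Write $m=\bar F(x)$ and $\varphi(u)=(1-u)^k$. Taylor's formula reads
$$
\varphi(u)=\varphi(m)+\varphi'(m)(u-m)+R(u)(u-m)^2,\qquad R(u)=\int_0^1(1-s)\varphi''(m+s(u-m))\,ds.
$$
Since $\varphi''$ is nonincreasing on $[0,1]$, we have $R(u)\le R(0)\le k^2/2$. Setting $u=0$ in the formula also shows $R(0)\le m^{-2}$. Lemma 3 gives $\operatorname{Var}q(x)\le m^2(m^{-\varepsilon}-1)$. Hence, by Lemma 1,
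$$
0\le P(T\le x)-F(x)^k\le\min\{1,(km)^2/2\}\,(m^{-\varepsilon}-1).
$$

If $km\ge1$, the right side is at most $k^\varepsilon-1$. If $y=km<1$, it equals
$$
\tfrac12y^{2-\varepsilon}\big[(k^\varepsilon-1)+(1-y^\varepsilon)\big]\le\tfrac12\big[k^\varepsilon-1+\varepsilon y\log(1/y)\big]\le k^\varepsilon-1,
$$
because $y\log(1/y)\le1/e<\log k$. Finally, $2^z-1\le z$ on $[0,1]$, so $k^\varepsilon-1\le\varepsilon\log_2k$. ∎

## 5. Proof of Theorem 2 and the Corollary

We combine exponential tilting, conditional on $N$, with localization of the passage time as in [4, 5].

Put $\ell=\log k$ and $D(t)=N(t)/\Lambda-t$. Since $\Lambda\ge\lambda$ and $\ell\to\infty$, the strong law for a unit-rate Poisson process gives
$$
\sup_{t\ge0}\frac{|D(t)|}{t+\ell}\to0\quad\text{in probability}. \tag{6}
$$
For a level $x$, define
$$V(t)=S_{10}+Z_1(t),\qquad \tau=\inf\{t\ge0:V(t)>x\},\qquad \chi=V(\tau)-x.$$
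Then $\{T_1>x\}=\{\tau<\infty\}$.

Let $Q_s$ leave the law of $N$ unchanged and exponentially tilt $S_{10}$ and each $X_{1j}$ by $s>0$. We have $\log Ee^{sX_{1j}}=(\psi_p(s)+s)/\Lambda$. The likelihood-ratio identity at the stopping index $N(\tau)$ therefore gives, for any interval $I\subset[0,\infty)$,
$$
P(\tau\in I\mid N)=M(s)e^{-sx}\,E_{Q_s}\!\left[e^{-s\chi+\psi_p(s)\tau+(\psi_p(s)+s)D(\tau)};\ \tau\in I\,\middle|\,N\right]. \tag{7}
$$

Now assume the hypotheses of Theorem 2. Write
$$\theta=\gamma_p,\qquad v=v_p,\qquad Q=Q_\theta,\qquad t_*=\ell/(\theta v).$$
Then $\sigma_n^2=\theta^2t_*/\Lambda=O(\ell)$, and the Poisson central limit theorem gives
$$\zeta_n:=\theta D(t_*)/\sigma_n\Rightarrow\mathcal N.$$
Let $x=x_n$ be any deterministic sequence with $\theta x/\ell\to1$, that is, $x=vt_*+o(\ell)$. Fix $\varepsilon\in(0,1)$ and let $I_\varepsilon=[(1-\varepsilon)t_*,(1+\varepsilon)t_*]$.

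**Step 1: passage outside $I_\varepsilon$.** For small fixed $\delta>0$, we have $\psi_p(\theta\pm\delta)=\pm\delta v+O(\delta^2)$, uniformly in large $n$. Apply (7) with $s=\theta+\delta$ to the times before $I_\varepsilon$, and with $s=\theta-\delta$ to the times after it. By (6) and $\chi\ge0$, both conditional probabilities are at most
$$
\exp\{-\ell-(\varepsilon\delta v-O(\delta^2))t_*+o_P(\ell)\}.
$$
Choosing $\delta$ small, we obtain $c_\varepsilon>0$ such that, with probability tending to one,
$$
P(\tau<\infty,\ \tau\notin I_\varepsilon\mid N)\le k^{-1-c_\varepsilon}. \tag{8}
$$

**Step 2: the tilted process.** Under $Q$, the process $V-S_{10}$ is a Lévy process with mean $v$ per unit time and uniformly bounded variance per unit time. Doob's inequality gives $\sup_{t\le2t_*}|V(t)-vt|=O(\sqrt\ell)$ in $Q$-probability. Hence $Q(\tau\in I_\varepsilon)\to1$.

Lorden's inequality [9] states that a random walk with steps $\xi$ of positive mean has expected overshoot at most $E[(\xi^+)^2]/E\xi$ over every nonnegative level. Apply it to $V$ observed at its nonzero jumps, and note that $\chi\le S_{10}$ if $S_{10}>x$. This gives $E_Q\chi=O(1)$. Put
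$$\alpha_n=E_Q[e^{-\theta\chi}\mid N].$$
By Jensen's inequality, $0\le-\log\alpha_n\le\theta E_Q[\chi\mid N]$, so $\log\alpha_n$ is tight. It follows that
$$E_Q[e^{-\theta\chi};\tau\in I_\varepsilon\mid N]=\alpha_n(1+o_P(1)).$$

**Step 3: passage inside $I_\varepsilon$.** Let $\omega_\varepsilon=\theta\sup_{t\in I_\varepsilon}|D(t)-D(t_*)|$. Doob's inequality on each side of $t_*$ gives $E\omega_\varepsilon^2\le8\varepsilon\sigma_n^2$. Using (7) with $s=\theta$,
$$
\big|\log P(\tau\in I_\varepsilon\mid N)+\theta x-\log(M(\theta)\alpha_n)-\sigma_n\zeta_n\big|\le\omega_\varepsilon+o_P(1).
$$
In particular $P(\tau\in I_\varepsilon\mid N)=k^{-1+o_P(1)}$, which dominates (8). We may therefore replace this probability by $q(x)$. The left side then does not depend on $\varepsilon$, so letting $\varepsilon\downarrow0$ gives
$$
\log q(x)=-\theta x+\log(M(\theta)\alpha_n)+\sigma_n\zeta_n+o_P(1+\sigma_n). \tag{9}
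$$

**Part 2.** Take $x=(\ell+z\sigma_n)/\theta$. By (9), $\log(kq(x))=\sigma_n(\zeta_n-z+o_P(1))$. The union bound and (4) give
$$1-kq(x)\le P(T\le x\mid N)\le e^{-kq(x)}.$$
Hence $P(T\le x)\to P(\mathcal N\le z)$.

**Part 1.** Here $p\to0$. Under $Q$, the epochs of nonzero tasks at server 1 form a thinning of $N$ with retention probability at most $pM(\theta)$. Average $e^{-\theta\chi}$ over the task sizes and apply (3). This gives $\operatorname{Var}\alpha_n\le pM(\theta)\to0$. Since $E\alpha_n$ is bounded away from zero, $\alpha_n/E\alpha_n\to1$ in probability.

The Cramér–Lundberg estimates [6] are $H(y)\le e^{-\gamma y}$ and $H(y)\sim(1-\rho)v_0^{-1}e^{-\gamma y}$. By dominated convergence,
$$
\bar F(y)\le M(\gamma)e^{-\gamma y},\qquad \bar F(y)\sim C_*e^{-\gamma y}. \tag{10}
$$
Take $x=(\log(C_*k)+z)/\gamma$, so that $k\bar F(x)\to e^{-z}$. By (9), there are deterministic $c_n>0$ with
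$$q(x)/\bar F(x)=c_n\exp(\sigma\zeta_n+o_P(1)).$$

The left side has mean one, so $c_n$ is bounded. It is also bounded in $L^2$, by Lemma 3 and $p\ell=O(1)$. Taking expectations along convergent subsequences forces $c_n\to e^{-\sigma^2/2}$. Thus $kq(x)\Rightarrow e^{-z+\sigma\mathcal N-\sigma^2/2}$.

Since $p\to0$, (4) gives $P(T\le x\mid N)-e^{-kq(x)}\to0$ in probability. Therefore
$$
P(T\le x)\to E\exp\big(-e^{-z+\sigma\mathcal N-\sigma^2/2}\big)=P(\mathcal G+\sigma\mathcal N-\sigma^2/2\le z).\qquad∎
$$

*Proof of the Corollary.* The condition $k=o(n/\log n)$ is equivalent to $p\ell\to0$, and then $\Delta_{n,k}\to0$ by Theorem 1. For the remaining statements we may pass to subsequences with $k\to\infty$, $p\to p_0$, and $p\ell$ convergent in $[0,\infty]$.

Let $\hat T$ have distribution function $F^k$. By (10), $\gamma\hat T-\log(C_*k)\Rightarrow\mathcal G$. Also $P(T>y)\le kM(\gamma)e^{-\gamma y}$, so $T/\ell$ is uniformly integrable.

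Suppose $p_0=0$. Theorem 2 gives $\gamma T/\ell\to1$ in probability, hence in mean. If $\sigma_n\to\sigma\in(0,\infty)$, the limit in part 1 has larger variance than $\mathcal G$, so $\Delta_{n,k}$ stays away from zero. If $\sigma_n\to\infty$, use $\psi_p(\gamma)\sim-p\gamma^2/(2\lambda)$ to get $\gamma_p-\gamma\sim p\gamma^2/(2\lambda v_0)$. Then
$$\ell/\gamma-\ell/\gamma_p\sim\sigma_n^2/(2\gamma).$$
This gap between the centres of $\hat T$ and $T$ is much larger than their fluctuations, so $\Delta_{n,k}\to1$.

Suppose $p_0>0$. Since $\log(1+u)<u$ for $u>0$, we have $\psi_{p_0}(\gamma)<0$. Choose $s>\gamma$ with $\psi_{p_0}(s)<0$. By (6) and (7), $q(x)\le e^{-sx+o_P(\ell)}$. The conditional union bound gives $T\le\ell/s+o_P(\ell)$. Hence $\Delta_{n,k}\to1$ and $\limsup\gamma ET/\ell\le\gamma/s<1$. ∎

## 6. Proof of Theorem 3

Put $\bar G_I(x)=\int_x^\infty\bar G(u)\,du$. Subexponentiality implies $\bar G_I(x+L)\sim\bar G_I(x)$ for fixed $L$, and hence $\bar G=o(\bar G_I)$. The Pakes–Veraverbeke theorem and closure under adding a lighter-tailed summand [10] give
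$$\bar F(x)\sim H(x)\sim\frac{\lambda}{1-\rho}\bar G_I(x).$$

We use the single-big-jump lower bound, conditionally on $N$. Fix $\varepsilon>0$ and put $r=1-\rho+\varepsilon$. The law of $Z_1$ does not depend on $(n,k)$. By the strong law, we can choose $L$ so that
$$\mathcal E=\{-L-rt\le Z_1(t)\le L\text{ for all }t\ge0\}$$
has probability at least $1-\varepsilon$. Let $\mathcal E_j\supset\mathcal E$ impose these inequalities only for $t<t_j$.

For $x\ge L$, the events $\mathcal E_j\cap\{X_{1j}>x+L+rt_j\}$ are disjoint, and each implies $T_1>x$. Given $N$, the variable $X_{1j}$ is independent of $\mathcal E_j$. Hence
$$
q(x)\ge P(\mathcal E\mid N)\,Y_x,\qquad Y_x=p\sum_j\bar G(x+L+rt_j).
$$
Campbell's formulas give $EY_x=(\lambda/r)\bar G_I(x+L)$ and $\operatorname{Var}Y_x\le\bar G(x)EY_x$. So $Y_x/\bar F(x)\to(1-\rho)/r$ in $L^2$ as $x\to\infty$, uniformly in $(n,k)$.

Since $\varepsilon$ is arbitrary, for each $\eta>0$ there is $x_0$ such that
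$$E\big(1-q(x)/\bar F(x)\big)^+\le\eta\qquad\text{for all }x\ge x_0\text{ and all }n,k.$$
Convexity gives $(1-u)^k\le(1-m)^k+(1-u/m)^+$ for $u\in[0,1]$ and $m\in(0,1]$. By Lemma 1, $0\le P(T\le x)-F(x)^k\le\eta$ for $x\ge x_0$. Monotonicity handles $x<x_0$ and yields
$$\Delta_{n,k}\le\eta+F(x_0)^k.$$
This is at most $2\eta$ for all $k$ above a constant. Theorem 1 covers the remaining $k$. ∎

## 7. Proof of Theorem 4

Constants $c,C$ depend only on $\lambda,G$ and may change between lines. Let $K=|A_1\cap\{1,\dots,k\}|$. Its falling factorial moments satisfy
$$
\Lambda E(K)_j\le\lambda k^jp^{j-1},\qquad \Lambda E(K)_2=\lambda k(k-1)\frac{k-1}{n-1}\ge\frac{\lambda k^2p}4. \tag{11}
$$

Let $\beta(t)$ be the probability that an M/G/1 queue, started with work distributed as $T_1$, stays nonempty throughout $[0,t]$. The mean busy-period formula and $ES^2<\infty$ give
$$\int_0^\infty\beta(t)\,dt=\frac{ET_1}{1-\rho}<\infty .$$
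Let $W_i^L=\sup_{t\le L}Z_i(t)$ be the workload at time $0$ when the system starts empty at time $-L$. It equals $W_i$ unless the stationary queue stays nonempty on $[-L,0]$. Since $\beta$ is nonincreasing,
$$
P(W_i^L\ne W_i)\le\beta(L)\le C/L. \tag{12}
$$

### (a) Interpolation

Record a job in $[-L,0]$ as a point $z=(t,A,(s_i)_{i\in A})$, where $A$ is its set of servers among the first $k$. Let $\nu_1$ be the intensity of these points. Let $\nu_0$ be the intensity obtained by replacing each $z$ with its single tasks $z_i=(t,\{i\},s_i)$. A Poisson process with intensity $\nu_0$ produces independent queues. Under every $\nu_s=(1-s)\nu_0+s\nu_1$, each single queue has the original M/G/1 input.

Let $\Phi$ be the indicator of an event determined by $(W_1^L,\dots,W_k^L)$. The perturbation formula gives
$$
\frac d{ds}E_s\Phi=\int E_s\Big[\nabla_z\Phi-\sum_{i\in A}\nabla_{z_i}\Phi\Big]\nu_1(dz).
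$$
Let $J$ count those $i\in A$ for which adding $z_i$ changes $W_i^L$. The bracket vanishes if $J\le1$. Otherwise its absolute value is at most $J+1$. In all cases it is at most $\frac32J(|A|-1)$.

Adding $z_i$ can change $W_i^L$ only if the augmented queue stays nonempty on $[-t,0]$. The work already present at time $-t$ is stochastically at most $W$. Averaging over task sizes therefore gives $E_sJ\le|A|\beta(t)$. By (11),
$$
\Big|\frac d{ds}E_s\Phi\Big|\le\frac32\Lambda E(K)_2\int_0^\infty\beta(t)\,dt\le\frac{3\lambda ET_1}{2(1-\rho)}\,\frac{k^3}n .
$$
Integrate over $s$ and let $L\to\infty$, using (12). ∎

### (b) Ties

Suppose $P(S=a)>0$. Under $\mu^{\otimes k}$, two workloads almost surely never share a positive value. We bound the probability of such a tie in the fork–join system from below.

Let $Y$ count the triples $(j,i,i')$ with $t_j<a$ and distinct $i,i'\in A_j\cap\{1,\dots,k\}$. Let $X\le Y$ count those triples for which:

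* both tasks have size $a$;
* no other job in $(-a,0]$ visits $i$ or $i'$;
* both queues are empty at time $-a$.

Each such triple gives $W_i=W_{i'}=a-t_j>0$. By the Harris inequality, two queues are both empty with probability at least $(1-\rho)^2$. The Mecke formula then gives
$$EX\ge P(S=a)^2e^{-2\lambda a}(1-\rho)^2\,EY.$$

Put $y=k^3/n$. By (11), $a\lambda y/4\le EY\le a\lambda y$, and
$$
\operatorname{Var}Y=a\Lambda E\big[(K)_4+4(K)_3+2(K)_2\big]\le C(y+y^2).
$$
Hence
$$d_{n,k}\ge P(X>0)\ge\frac{(EX)^2}{EY^2}\ge\frac{cy}{1+y}.\qquad∎$$

### (c) The number of empty queues

The first $k$ workloads form a Markov process. Fix $\delta>0$ with $\bar G(\delta)>0$. Start this process from $\mu^{\otimes k}$, and let $\tilde\pi$ be its law at time $\delta$. All marginals of $\tilde\pi$ equal $\mu$. Markov kernels contract total variation, so comparison with the stationary law gives
$$
d_{TV}(\tilde\pi,\mu^{\otimes k})\le2d_{n,k}. \tag{13}
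$$
Let $Y$ be the number of empty queues minus $k(1-\rho)$. Given the jobs in $[0,\delta]$, including their routes and sizes, the queues are empty at time $\delta$ independently, with probabilities $e_1,\dots,e_k$. Each $e_i$ is a decreasing functional of the jobs and has mean $1-\rho$.

*Second moment.* Let $\mathcal E$ be the event that no job in $[0,\delta]$ brings tasks larger than $\delta$ to both queues 1 and 2. Then
$$P(\mathcal E)=\exp\Big(-\lambda\delta\bar G(\delta)^2\,\frac{k-1}{n-1}\Big)\le e^{-cp}.$$
Outside $\mathcal E$ we have $e_1=e_2=0$. Given $\mathcal E$, the jobs still form a Poisson process. The Harris inequality gives
$$Ee_1e_2\ge P(\mathcal E)\,E[e_1\mid\mathcal E]\,E[e_2\mid\mathcal E]=\frac{(1-\rho)^2}{P(\mathcal E)}.$$
Summing the covariances,
$$
E_{\tilde\pi}Y^2-E_{\mu^{\otimes k}}Y^2\ge ck^2p. \tag{14}
$$

*Fourth moment.* Put $m=k+k^2p$ and $\Phi=\sum_ie_i-k(1-\rho)$. Conditional independence gives $E(Y-\Phi)^4\le3k^2$, and likewise $E_{\mu^{\otimes k}}Y^4\le3k^2$.

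A job visiting $K$ of the queues changes $\Phi$ by at most $K$. By (11),
$$m_2:=\delta\Lambda EK^2\le Cm,\qquad m_4:=\delta\Lambda EK^4\le Cm^2.$$
The Poincaré inequality gives $E\Phi^2\le m_2$. Since $|\nabla_z(\Phi^2)|\le2|\Phi|K+K^2$, it also gives $\operatorname{Var}(\Phi^2)\le8m_2^2+2m_4$. Hence $E_{\tilde\pi}Y^4\le Cm^2$.

By (13), (14) and Cauchy–Schwarz,
$$ck^2p\le\int Y^2\,d|\tilde\pi-\mu^{\otimes k}|\le Cm\sqrt{d_{n,k}}.$$
Therefore $d_{n,k}\ge c\,(kp/(1+kp))^2$, and $kp=k^2/n$. ∎

### (d) Regular densities

Let $\mu_N$ be the law of $W$ given $N$. This makes sense for any $p\in(0,1]$: the process $N$ has rate $\lambda/p$, and each job visits the queue independently with probability $p$.

**Lemma 4.** There is $p_1\in(0,\frac12]$ such that for all $p\le p_1$,
$$E\int\Big(\frac{d\mu_N}{d\mu}-1\Big)^2d\mu\le Cp .$$

*Proof.* First we show that, for some $\kappa>0$,
$$
f(w)\ge ce^{-\kappa w}\qquad(w>0). \tag{15}
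$$
Choose $\delta>0$ with $b=\lambda\bar G(\delta)>0$. By (2), $f\ge(1-\rho)b$ on $(0,\delta]$, and $f(w)\ge b\int_{\delta/2}^\delta f(w-u)\,du$ for $w>\delta$. Choose $\kappa$ with $b(\delta/2)e^{\kappa\delta/2}\ge1$. Induction over intervals of length $\delta/2$ proves (15).

Now consider the model with a fixed parameter $p_1$, to be chosen below. Denote its epoch process by $N'$, its rate by $\Lambda_1=\lambda/p_1$, its epochs by $t'_j$, and the work that job $j$ brings to the queue by $X'_j$. Put $\rho_1=(1+\rho)/2$. Splitting the drift as in [1],
$$
W\le W^\circ+R,\qquad W^\circ=\sup_{j\ge0}\sum_{i=1}^j\Big(X'_i-\frac{\rho_1}{\Lambda_1}\Big),\qquad R=\sup_{j\ge0}\Big(\frac{j\rho_1}{\Lambda_1}-t'_j\Big),
$$
where $t'_0=0$.

The variable $W^\circ$ is independent of $N'$. It is the supremum of a random walk with negative drift and finite variance, so $EW^\circ<\infty$ [6]. The variable $R$ is a function of $N'$, and $\Lambda_1R$ is the supremum of a walk with steps $\rho_1-\mathrm{Exp}(1)$. The exponential martingale bound gives $P(R>y)\le e^{-c_1\Lambda_1y}$, where $c_1>0$ depends only on $\rho$. Fix $p_1\le\frac12$ so small that $c_1\Lambda_1>4\kappa$.

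Let $g$ be the service density and $g_*$ its majorant. Write $W=(U+S)^+$, where $S$ is the size of the most recent task at the queue and $U$ is the workload that task found minus its age. Then $U\le W$, and $S$ is independent of $(U,N')$. So on $(0,\infty)$ the law $\mu_{N'}$ has density
$$f_{N'}(w)=E[g(w-U)\mid N']\le g_*(0).$$
Separating the cases $U\le w/2$ and $U>w/2$ gives
$$
f_{N'}(w)\le g_*(w/2)+g_*(0)P(W^\circ>w/4)+g_*(0)1\{R>w/4\}.
$$
Multiply by $f_{N'}(w)$ and use $Ef_{N'}=f$. For almost every $w$,
$$
\frac{Ef_{N'}(w)^2}{f(w)}\le g_*(w/2)+g_*(0)P(W^\circ>w/4)+g_*(0)^2\,\frac{e^{-c_1\Lambda_1w/4}}{f(w)}.
$$
All three terms are integrable, the last by (15). Including the atom at zero, the likelihood ratio $r_{N'}=d\mu_{N'}/d\mu$ therefore satisfies $E\int r_{N'}^2\,d\mu<\infty$.

For $p\le p_1$, generate the queue's arrivals in two stages. Thin $N$ with retention probability $p/p_1$ to obtain $N'$, then thin $N'$ with retention probability $p_1$. Then $\frac{d\mu_N}{d\mu}(w)=E[r_{N'}(w)\mid N]$, which has mean one. Apply (3) for each $w$ and integrate against $\mu$. ∎

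To prove (d), we may assume $kp\le p_1$, since otherwise the bound is trivial for large $C$.

Consider first the modified system in which each job visits each server independently with probability $p$. Given $N$, its first $k$ workloads have law $\mu_N^{\otimes k}$. Relative entropy is additive over products and is at most the $\chi^2$-divergence. So Lemma 4, Pinsker's inequality and Jensen's inequality give
$$
d_{TV}\big(E\mu_N^{\otimes k},\mu^{\otimes k}\big)\le C\sqrt{kp}. \tag{16}
$$

It remains to compare the two routing rules. For one job of the original system, reveal the servers $1,\dots,k$ in order. After $j$ have been revealed, the conditional probability $r_j$ that the next is visited has mean $p$. The hypergeometric variance formula gives
$$\operatorname{Var}r_j=\frac{p(1-p)\,j}{(n-1)(n-j)}.$$
The relative entropy of Bernoulli$(r)$ with respect to Bernoulli$(p)$ is at most $(r-p)^2/(p(1-p))$. By the chain rule and $k\le n/2$, the relative entropy per job is at most
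$$\sum_{j<k}\frac{j}{(n-1)(n-j)}\le p^2.$$

There are on average $\Lambda L$ jobs in $[-L,0]$. Thus the two inputs to the first $k$ queues on this interval have relative entropy at most $\lambda Lp$. Each queue has the same marginal input in both systems, so (12) applies to both. Pinsker's inequality and (16) now give
$$
d_{n,k}\le C\Big(\frac kL+\sqrt{Lp}+\sqrt{kp}\Big).
$$
Taking $L=k(kp)^{-1/3}$ yields $d_{n,k}\le C(k^2/n)^{1/3}$. ∎

## References

1. D. Schol, M. Vlasiou, B. Zwart. Large fork-join queues with nearly deterministic arrival and service times. *Math. Oper. Res.* 47 (2022), 1335–1364. arXiv:1912.11661.
2. W. Wang, M. Harchol-Balter, H. Jiang, A. Scheller-Wolf, R. Srikant. Delay asymptotics and bounds for multitask parallel jobs. *Queueing Systems* 91 (2019). arXiv:1710.00296.
3. M. Mohanty, G. Gautam, V. Aggarwal, P. Parag. Analysis of fork-join scheduling on heterogeneous parallel servers. *IEEE/ACM Trans. Netw.* 32(6) (2024).
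4. D. Schol, M. Vlasiou, B. Zwart. Extreme values for the waiting time in large fork-join queues. arXiv:2309.08373.
5. M. Meijer, D. Schol, W. van Jaarsveld, M. Vlasiou, B. Zwart. Optimization of inventory and capacity in large-scale assembly systems using extreme-value theory. *Stochastic Systems* 14 (2024).
6. S. Asmussen. *Applied Probability and Queues*, 2nd ed. Springer, 2003.
7. G. Last, M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.
8. K. Joag-Dev, F. Proschan. Negative association of random variables with applications. *Ann. Statist.* 11 (1983), 286–295.
9. G. Lorden. On excess over the boundary. *Ann. Math. Statist.* 41 (1970), 520–527.
10. S. Foss, D. Korshunov, S. Zachary. *An Introduction to Heavy-Tailed and Subexponential Distributions*, 2nd ed. Springer, 2013.
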